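\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[authoryear,square]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{Minimizing products of distances on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponential Green energy of $N$ points on the round sphere is the integral of the $\beta$-th power of the product of the distances to these points. Hedenmalm and Xie asked whether the equilateral triangle on a great circle minimizes the three-point energy for every $\beta>0$. We prove that it does, and that it is the only minimizer. More generally, the regular $N$-gon on a great circle is optimal among all configurations lying on a circle.

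For $\beta=2$, where the minimum was known for $N\le3$, we show that the unique minimizers for $N=4,5,6$ are the regular tetrahedron, the triangular bipyramid and the regular octahedron. We deduce that the five-point minimizer depends on $\beta$, which answers a second question of Hedenmalm and Xie in the negative. For negative exponents, we prove that the regular simplex is optimal in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

How to spread finitely many points evenly over a sphere is an old question in potential theory. Most criteria for evenness add up an interaction over pairs of points. Another criterion asks that the potential generated by the points be as flat as possible. For the logarithmic potential, this leads to the following problem.

Let $\mu$ be the uniform probability measure on the unit sphere $\Sp^2\subset\mathbb R^3$. For a configuration $W=(w_1,\dots,w_N)$ of points of $\Sp^2$, put
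\begin{equation}\label{energy}
Y_W(x):=\prod_{j=1}^N|x-w_j|,\qquad \E_\beta(W):=\int_{\Sp^2}Y_W^\beta\,d\mu .
\end{equation}
Up to normalization, $\E_\beta$ is the \emph{exponential Green energy} of \citet{HX} on the round sphere. The problem is to find its minimizers for given $N$ and $\beta$.

The mean of $\log Y_W$ does not depend on $W$, so $\E_\beta$ measures the fluctuation of the logarithmic potential about its mean. By rotation invariance, $\E_\beta$ is a function of the pairwise inner products $\ip{w_i}{w_j}$. In general, however, it is not a sum over pairs. The linear programming bounds for pair energies, as in \citep{CK}, therefore do not apply to it directly.

\subsection{Related literature}

Three lines of work are close to \eqref{energy}.

\begin{enumerate}
\item \emph{Exponential Green energies.} \citet{HX} study these energies on compact Riemann surfaces. On the round sphere they compute the two-point energy, and they solve the three-point problem for $\beta=2$ (their Theorem 6.3.2). The three-point problem for the other exponents is their Problem 6.5.1. For $\beta=2$ and $4\le N\le7$ they give candidate values supported by numerical minimization. They also ask whether the minimizing configuration is independent of $\beta$.

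\item \emph{Norms of polynomials.} Under stereographic projection, $\E_2$ is a normalized squared Bombieri--Weyl norm of the polynomial with zeros $W$. It appears in this form in the study of well-conditioned polynomials \citep{SS,Etayo}. The limit $\beta\to\infty$ is the logarithmic polarization problem; see \citep{BHS}.

\item \emph{Pair energies of five points.} \citet{Tumanov} proved that the triangular bipyramid minimizes a family of biquadratic energies. For Riesz energies, a transition from the bipyramid to a square pyramid was observed by \citet{MKS} and proved with computer assistance by \citet{Schwartz}.
\end{enumerate}

\subsection{Our contribution}

We obtain the following results. None of our arguments needs a computer.

\begin{itemize}
\item \textbf{\emph{Three points.}} We solve Problem 6.5.1 of \citet{HX} for all $\beta>0$, with uniqueness (Corollary \ref{three}). This follows from a comparison theorem for any number of points on a circle (Theorem \ref{circle}).

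\item \textbf{\emph{Four, five and six points.}} We find the minimum of $\E_2$ and all its minimizers (Theorem \ref{quadratic}). This gives sharp lower bounds for permanents of correlation matrices of rank two (Corollary \ref{permanent}).

\item \textbf{\emph{Dependence on the exponent.}} No five-point configuration minimizes $\E_\beta$ for all $\beta>0$ (Theorem \ref{transition}).

\item \textbf{\emph{Negative exponents.}} For $\beta<0$ and $N\le d+1$, the regular simplex is optimal on $\Sp^{d-1}$ (Theorem \ref{negative}).
\end{itemize}

Section \ref{sec:all} states the results valid for all positive exponents. Section \ref{sec:two} treats $\beta=2$ and the dependence on $\beta$, and Section \ref{sec:neg} treats negative exponents. Section \ref{sec:concl} lists what remains open. The proofs are in Section \ref{sec:proofs}, with one calculation deferred to the appendix.

\section{Optimality for all positive exponents}\label{sec:all}

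\subsection{Notation and preliminaries}

Points of a configuration may coincide. Uniqueness is always meant up to orthogonal transformations and relabeling. We write $\log^+=\max(\log,0)$, and $\|\cdot\|$ is the Frobenius norm of a matrix or tensor. For a configuration $W$, set
\begin{equation}\label{moments}
t_{ij}:=\ip{w_i}{w_j},\qquad s:=\sum_jw_j,\qquad \sigma:=|s|^2,\qquad S:=\sum_jw_jw_j^\top .
\end{equation}
Then $\sum_{i,j}t_{ij}=\sigma$, $\sum_{i,j}t_{ij}^2=\|S\|^2$ and $\tr S=N$.

The regular $N$-gon on the equator is denoted by $P_N$. The triangular bipyramid consists of $P_3$ and the two poles.

\subsection{Configurations on a circle}

\begin{thm}\label{circle}
Let $N\ge2$, and suppose that $w_1,\dots,w_N$ lie on a common circle of $\Sp^2$. Then
\begin{equation}\label{stoploss}
\int\log^+\frac{Y_W}{R}\,d\mu\ \ge\ \int\log^+\frac{Y_{P_N}}{R}\,d\mu\qquad\text{for all }R>0.
\end{equation}
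Moreover, for every $\beta>0$ we have $\E_\beta(W)\ge\E_\beta(P_N)$, with equality only if $W$ is a regular $N$-gon on a great circle.
\end{thm}

Since $\log Y_W$ and $\log Y_{P_N}$ have the same mean, \eqref{stoploss} says that the first dominates the second in the convex order. This explains why the optimal configuration does not depend on $\beta$ here. Any three points lie on a circle, so we obtain the following.

\begin{cor}\label{three}
For every $\beta>0$, the equilateral triangle on a great circle is the unique three-point minimizer of $\E_\beta$.
\end{cor}

The proof of Theorem \ref{circle} has two steps. We first slide the circle to the equator. This decreases all the inner products, and a spherical form of the interpolation argument of \citet{Slepian} shows that the energy does not increase. We then compare $W$ with $P_N$ on each parallel. The inequality in this second step is a special case of a theorem of \citet{Arestov}. We give a direct proof, which also yields the strictness we need.

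\section{The quadratic energy}\label{sec:two}

\subsection{Four, five and six points}

For $\beta=2$, the energy is a polynomial in the inner products. For $N\le6$, it can be expressed through the first three moment tensors of the configuration.

\begin{thm}\label{quadratic}
For $N=4,5,6$, the minimum of $\E_2$ equals
\[
\frac{256}{45},\qquad\frac{128}{15},\qquad\frac{256}{21},
\]
respectively. The unique minimizers are the regular tetrahedron, the triangular bipyramid and the regular octahedron.
\end{thm}

The case $N=5$ uses the theorem of \citet{Tumanov}, stated below as Lemma \ref{tumanov}. The other two cases are self-contained.

Recall that a correlation matrix is a positive semidefinite Hermitian matrix with unit diagonal.

\begin{cor}\label{permanent}
The least permanent of an $N\times N$ correlation matrix of rank at most two is $8/3$ for $N=4$, $6$ for $N=5$, and $15$ for $N=6$.
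\end{cor}

\subsection{Dependence on the exponent}

Corollary \ref{three} might suggest that one configuration is always optimal for all exponents. This already fails for five points.

\begin{thm}\label{transition}
There are a square pyramid $W$ and a number $\beta_0$ such that, for all $\beta\ge\beta_0$, the energy $\E_\beta(W)$ is smaller than that of the triangular bipyramid. Consequently, for $N=5$ and $\beta\ge\beta_0$, the energies $\E_2$ and $\E_\beta$ have no common minimizer.
\end{thm}

\section{Negative exponents}\label{sec:neg}

Definition \eqref{energy} also makes sense on $\Sp^{d-1}$ and for $\beta<0$, with values in $(0,\infty]$. For distinct points, the energy is finite when $\beta>-(d-1)$. For negative exponents it turns out to be a convex function of the Gram matrix, which leads to the next result.

\begin{thm}\label{negative}
Let $d\ge2$, $2\le N\le d+1$ and $-(d-1)<\beta<0$. The unique $N$-point minimizer of $\E_\beta$ on $\Sp^{d-1}$ is the regular simplex, given by $t_{ij}=-1/(N-1)$ for $i\ne j$.
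\end{thm}

\section{Conclusions and remarks}\label{sec:concl}

Table \ref{tab} summarizes the minimizers on $\Sp^2$.

\begin{table}[h]
\centering\small
\caption{Minimizers of $\E_\beta$ on $\Sp^2$. A dash marks a case not treated here.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & $-2<\beta<0$ & $\beta=2$ & other $\beta>0$\\\hline
3 & triangle & triangle \citep{HX} & triangle\\
4 & tetrahedron & tetrahedron & --\\
5 & -- & bipyramid & not the bipyramid for large $\beta$\\
6 & -- & octahedron & --\\\hline
\end{tabular}
\end{table}

Several questions are not settled by these results.
\begin{enumerate}
\item We expect the tetrahedron to be optimal for every $\beta>0$, but among positive exponents we prove this only for $\beta=2$. The full statement would make $N=5$ the first case in which the minimizer depends on $\beta$.
\item Theorem \ref{transition} neither locates the transition nor identifies the minimizer beyond it.
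\item We do not determine the minimum of $\E_2$ for $N\ge7$.
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{circle}}

Let $e$ be the north pole and let $u_1,\dots,u_N$ be points of the equator. For $0\le\eta<1$, define the configuration $W(\eta)$ by
\[
w_j(\eta):=\eta e+\sqrt{1-\eta^2}\,u_j .
\]
After a rotation, every configuration on a circle has the form $W(h)$ with $0\le h<1$. For $x$ in the closed unit ball $B$, put
\[
a_j(x,\eta):=2-2\ip{x}{w_j(\eta)},\qquad U(x,\eta):=\frac12\sum_j\log a_j(x,\eta).
\]
On $\Sp^2$ we have $U(\cdot,\eta)=\log Y_{W(\eta)}$.

\begin{lemma}\label{slide}
Let $\Phi$ be a smooth convex function on $\mathbb R$ that vanishes near $-\infty$, or let $\Phi(u)=e^{\beta u}$ with $\beta>0$. Set $\Phi(-\infty)=0$. Then
\begin{multline}\label{slideeq}
\int\Phi(\log Y_{W(h)})\,d\mu-\int\Phi(\log Y_{W(0)})\,d\mu\\
=\frac1{2\pi}\sum_{i<j}\bigl(1-\ip{u_i}{u_j}\bigr)\int_0^h\!\int_B\frac{\eta\,\Phi''(U)}{a_ia_j}\,dx\,d\eta .
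\end{multline}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{slide}.}
Suppose first that $\Phi$ vanishes near $-\infty$. The function
\[
F(\tau):=\Phi\Bigl(\frac12\sum_j\log(2-2\tau_j)\Bigr)
\]
is smooth on $[-1,1]^N$, because it vanishes near each face $\tau_j=1$. Evaluate $F$ and its derivatives at $\tau_j=\ip{x}{w_j(\eta)}$. The divergence theorem gives
\[
\frac{d}{d\eta}\int F\,d\mu
=\int\Bigl\langle x,\sum_j(\partial_jF)\,w_j'\Bigr\rangle d\mu
=\frac1{4\pi}\sum_{i,j}\ip{w_i}{w_j'}\int_B\partial_i\partial_jF\,dx .
\]
The diagonal terms vanish, since $|w_j|=1$. For $i\ne j$ we have
\[
\partial_i\partial_jF=\frac{\Phi''(U)}{a_ia_j},\qquad
\ip{w_i}{w_j'}+\ip{w_j}{w_i'}=2\eta\bigl(1-\ip{u_i}{u_j}\bigr).
\]
Integration in $\eta$ gives \eqref{slideeq}.

For $\Phi(u)=e^{\beta u}$, choose smooth $\Phi_k$ vanishing near $-\infty$ with $0\le\Phi_k''\uparrow\Phi''$. Then $\Phi_k\uparrow\Phi$, and \eqref{slideeq} passes to the limit by monotone convergence. \hfill$\square$

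\begin{lemma}\label{parallel}
Let $q(\zeta)=\prod_{j=1}^N(1-e^{-i\theta_j}\zeta)$ with $\theta_j$ real, and let $q_*(\zeta)=1-\zeta^N$. For $0<\rho<1$ and $R>0$,
\begin{equation}\label{paralleleq}
\int_0^{2\pi}\log^+\frac{|q(\rho e^{i\theta})|}{R}\,d\theta\ \ge\ \int_0^{2\pi}\log^+\frac{|q_*(\rho e^{i\theta})|}{R}\,d\theta .
\end{equation}
If the points $e^{i\theta_j}$ do not form a regular $N$-gon, then for each sufficiently small $\rho$ the inequality is strict for all $R$ in a neighborhood of $1$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{parallel}.}
For a nonzero polynomial $p$, let $L(p):=\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\theta})|\,d\theta$. By Jensen's formula, $e^{L(p)}$ is at least the modulus of the leading coefficient of $p$, and at least that of its lowest nonzero coefficient. For a binomial, it equals the larger of the two. Hence, for every $v\in\mathbb C$,
\begin{equation}\label{mahler}
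L\bigl(q(\rho\,\cdot)-v\bigr)\ \ge\ \log\max\bigl(|1-v|,\rho^N\bigr)\ =\ L\bigl(q_*(\rho\,\cdot)-v\bigr).
\end{equation}
The mean of $\log|z-v|$ over the circle $|v|=R$ is $\log R+\log^+(|z|/R)$. Averaging \eqref{mahler} over this circle therefore gives \eqref{paralleleq}.

Suppose the points do not form a regular $N$-gon. Then the lowest nonzero term of $q-1$ is $c_k\zeta^k$ for some $k<N$. For small $\rho$,
\[
L\bigl(q(\rho\,\cdot)-1\bigr)\ge\log\bigl(|c_k|\rho^k\bigr)>\log\rho^N,
\]
so \eqref{mahler} is strict at $v=1$. Both sides of \eqref{mahler} are continuous in $v$, by Jensen's formula and continuity of the roots. Thus \eqref{mahler} is strict near $v=1$, and \eqref{paralleleq} is strict near $R=1$. \hfill$\square$

\medskip
We now prove the theorem for $W=W(h)$.

\medskip
\noindent\underline{\emph{Step 1: Moving to the equator.}}
The right-hand side of \eqref{slideeq} is nonnegative. By mollification, $u\mapsto(u-\log R)_+$ is a uniform limit of smooth convex functions that vanish near $-\infty$. Hence replacing $W(h)$ by $W(0)$ does not increase the left-hand side of \eqref{stoploss}.

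Taking $\Phi(u)=e^{\beta u}$ gives $\E_\beta(W(h))\ge\E_\beta(W(0))$. This inequality is strict if $h>0$ and the $u_j$ are not all equal.

\medskip
\noindent\underline{\emph{Step 2: Comparison on the parallels.}}
Let $\theta_j$ be the longitude of $u_j$. Consider $x=(r\cos\theta,r\sin\theta,z)\in\Sp^2$ with $0<r<1$, and write $r=2\rho/(1+\rho^2)$ with $0<\rho<1$. Then
\[
|x-u_j|^2=2-2r\cos(\theta-\theta_j)=\frac{2}{1+\rho^2}\bigl|1-\rho e^{i(\theta-\theta_j)}\bigr|^2 .
\]
Consequently,
\[
Y_{W(0)}(x)=\Bigl(\frac{2}{1+\rho^2}\Bigr)^{N/2}|q(\rho e^{i\theta})|,
\]
and the same formula holds for $P_N$ with $q_*$ in place of $q$. Apply Lemma \ref{parallel} on each parallel and integrate in $z$. Together with Step 1, this proves \eqref{stoploss}.

\medskip
\noindent\underline{\emph{Step 3: Powers and equality.}}
For $y\ge0$ and $\beta>0$,
\[
y^\beta=\beta^2\int_0^\infty\log^+\Bigl(\frac yR\Bigr)R^{\beta-1}\,dR .
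\]
By Lemma \ref{parallel}, the mean of $Y_{W(0)}^\beta$ on each parallel is therefore at least that of $Y_{P_N}^\beta$. If $W(0)$ is not a regular $N$-gon, the inequality is strict on all parallels close to the poles. Thus
\[
\E_\beta(W(h))\ge\E_\beta(W(0))\ge\E_\beta(P_N).
\]
Equality throughout forces $W(0)$ to be a regular $N$-gon, and then $h=0$ by Step 1. \hfill$\square$

\subsection{Proof of Theorem \ref{quadratic}}

Since $|x-w|^2=2(1-\ip xw)$, we have $\E_2=2^NJ$, where
\[
J:=\int\prod_{j=1}^N\bigl(1-\ip{x}{w_j}\bigr)\,d\mu .
\]
We must show that the minimum of $J$ is $16/45$, $4/15$ and $4/21$ for $N=4,5,6$. Besides \eqref{moments}, for $N=6$ we use
\[
D:=S-2I,\qquad\delta:=\|D\|^2,\qquad y:=s^\top Ds,\qquad M:=\sum_jw_j\otimes w_j\otimes w_j .
\]

\begin{lemma}\label{formulas}
For $N=4$ and $N=5$, respectively,
\begin{align}
J&=\frac4{15}+\frac1{60}\Bigl(\|S\|^2+10\sigma+\frac{\sigma^2}2-2s^\top Ss\Bigr),\label{J4}\\
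J&=\frac18+\frac1{60}\Bigl(\|S\|^2+9\sigma+\frac{\sigma^2}2-2s^\top Ss\Bigr).\label{J5}
\end{align}
For $N=6$, we have $J=4/21+\mathcal R/630$, where
\begin{align}
\mathcal R={}&42\sigma+3\sigma^2+\frac{\sigma^3}8+9\delta+\frac34\sigma\delta-\Bigl(15+\frac32\sigma\Bigr)y+3|Ds|^2-\tr D^3\notag\\
&+2\|M\|^2+2\ip{M}{s\otimes s\otimes s-3D\otimes s}.\label{J6}
\end{align}
\end{lemma}

Lemma \ref{formulas} is proved in the appendix. We also need the following published result.

\begin{lemma}[\citealp{Tumanov}]\label{tumanov}
Let $f(r)=ar^4-br^2+c$ with $a>0$ and $b>8a$. The triangular bipyramid is the unique minimizer of $\sum_{i<j}f(|w_i-w_j|)$ among configurations of five points on $\Sp^2$.
\end{lemma}

\noindent\underline{\emph{Case 1: $N=4$.}}
Since $S$ is positive semidefinite with trace $4$, we have $s^\top Ss\le4\sigma$ and $\|S\|^2\ge16/3$. By \eqref{J4},
\[
J\ge\frac4{15}+\frac{\|S\|^2+2\sigma}{60}\ge\frac{16}{45}.
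\]
Equality holds exactly when $s=0$ and $S=\frac43I$. The regular tetrahedron has these properties. Conversely, they give $\sum_{j\ne i}t_{ij}=-1$ and $\sum_{j\ne i}t_{ij}^2=1/3$ for each $i$. Hence $\sum_{j\ne i}(t_{ij}+1/3)^2=0$, and $W$ is a regular tetrahedron.

\medskip
\noindent\underline{\emph{Case 2: $N=5$.}}
Let $V$ be the expression in parentheses in \eqref{J5}. The bipyramid has $s=0$ and $S=\operatorname{diag}(3/2,3/2,2)$, so $V=17/2$ and $J=4/15$.

Apply Lemma \ref{tumanov} to $f(r)=r^4-10r^2$, which equals $4(t^2+3t)-16$ when $r^2=2-2t$. This gives
\[
\|S\|^2+3\sigma\ge\frac{17}2,
\]
with equality only for the bipyramid.

Let $\lambda\le5$ be the largest eigenvalue of $S$, so that
\[
V\ge\|S\|^2+(9-2\lambda)\sigma+\frac{\sigma^2}2 .
\]
If $\lambda\le3$, then $V\ge\|S\|^2+3\sigma$, and the claim follows. If $\lambda>3$, then
\[
\|S\|^2\ge\lambda^2+\frac{(5-\lambda)^2}2>11,\qquad (9-2\lambda)\sigma+\frac{\sigma^2}2\ge-\sigma+\frac{\sigma^2}2\ge-\frac12 .
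\]
In that case $V>21/2$, so $W$ is not a minimizer.

\medskip
\noindent\underline{\emph{Case 3: $N=6$.}}
The octahedron has $s=0$, $D=0$ and $M=0$, so $J=4/21$. Let $W$ be any configuration with $J\le4/21$. We show that it is an octahedron.

We first bound $|s|$. The variable $\ip xw$ is uniform on $[-1,1]$ under $\mu$. Integration gives, for unit vectors $v$ and $w$,
\[
\int\bigl(1-\ip xv\bigr)\log\bigl(1-\ip xw\bigr)\,d\mu=\log2-1+\frac12\ip vw .
\]
Choose $v$ with $\ip vs=|s|$. Jensen's inequality for the probability measure $(1-\ip xv)\,d\mu$ yields
\[
\log J\ge\int\bigl(1-\ip xv\bigr)\log\frac{\prod_j(1-\ip x{w_j})}{1-\ip xv}\,d\mu=5\log2-\frac{11}2+\frac{|s|}2 .
\]
Since $J\le4/21$, it follows that
\begin{equation}\label{small}
|s|\le11-2\log168<0.76,\qquad\sigma<0.6 .
\end{equation}

Next we estimate \eqref{J6}. The eigenvalues of $D$ are at most $4$, so $\tr D^3\le4\delta$. Also $|y|\le\sigma\sqrt\delta$. The tensor $A:=s\otimes s\otimes s-3D\otimes s$ satisfies $\|A\|\le\sqrt\sigma\,(\sigma+3\sqrt\delta)$, and therefore
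\[
2\|M\|^2+2\ip MA\ge-\frac12\|A\|^2\ge-\frac{\sigma^3}2-3\sigma^2\sqrt\delta-\frac92\sigma\delta .
\]
Discard the nonnegative terms $3\sigma^2$, $\sigma^3/8$, $\frac34\sigma\delta$ and $3|Ds|^2$. Using \eqref{small}, we get
\begin{align*}
\mathcal R&\ge\Bigl(42-\frac{\sigma^2}2\Bigr)\sigma+\Bigl(5-\frac92\sigma\Bigr)\delta-\Bigl(15+\frac92\sigma\Bigr)\sigma\sqrt\delta\\
&\ge41\sigma+2\delta-14\sqrt{\sigma\delta}\ \ge\ 6\sigma+\frac35\delta .
\end{align*}
The last step uses $14\sqrt{\sigma\delta}\le35\sigma+\frac75\delta$. Since $\mathcal R\le0$, we conclude that $s=0$ and $D=0$. Then $\mathcal R=2\|M\|^2$, so $M=0$ as well.

It remains to identify $W$, by the usual argument for tight designs \citep{DGS}. For each $i$, the identities $S=2I$ and $M=0$ give $\sum_jt_{ij}^2(1+t_{ij})=2$. The term $j=i$ equals $2$ and all the others are nonnegative. Hence $t_{ij}\in\{0,-1\}$ for $j\ne i$. Since $s=0$, each point has exactly one antipode in $W$. Thus $W$ is a regular octahedron. \hfill$\square$

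\subsection{Proof of Corollary \ref{permanent}}

The matrices in question are the Gram matrices $A$ of unit vectors $\xi_1,\dots,\xi_N\in\mathbb C^2$. Let $g$ be a standard complex Gaussian vector in $\mathbb C^2$. Wick's formula gives $\per A=\mathbb E\prod_j|\ip g{\xi_j}|^2$.

The Hopf map sends $\xi_j$ to a point $w_j\in\Sp^2$, and it sends $g/|g|$ to a uniform point $x$ independent of $|g|$. These satisfy $|\ip g{\xi_j}|^2=|g|^2(1+\ip x{w_j})/2$. Since $\mathbb E|g|^{2N}=(N+1)!$ and $-x$ is also uniform,
\[
\per A=(N+1)!\,4^{-N}\E_2(W).
\]
Every configuration $W$ arises in this way, so the result follows from Theorem \ref{quadratic}. \hfill$\square$

\subsection{Proof of Theorem \ref{transition}}

Let $W$ consist of the north pole and a square on the parallel at height $-3/10$, with one vertex at longitude $0$. For a point $x$ of height $z$ and longitude $\theta$, put
\[
A:=1+0.3z,\qquad K:=0.91(1-z^2).
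\]
Pairing opposite vertices of the square, and using $ab\le(a+b)^2/4$, we obtain
\[
\frac{Y_W(x)^2}{32}=(1-z)(A^2-K\cos^2\theta)(A^2-K\sin^2\theta)\le(1-z)\,p(z)^2,
\]
where
\[
p(z):=A^2-\frac K2=0.545+0.6z+0.545z^2>0 .
\]

The derivative of $(1-z)p(z)^2$ is $p(z)(0.655+0.38z-2.725z^2)$. The quadratic factor is negative at $-1$, positive at $0$ and at $0.56$, and negative at $0.57$. Hence the maximum over $[-1,1]$ is attained at $-1$ or in $[0.56,0.57]$. At $-1$ the value is $2\cdot0.49^2=0.4802$. On $[0.56,0.57]$ it is at most
\[
0.44\,p(0.57)^2<0.44\cdot1.0641^2<0.499 .
\]
Therefore $\max Y_W<4$.

For the bipyramid $W'$, take $x$ opposite to a vertex of the equatorial triangle. Its distances to the five points are $\sqrt2,\sqrt2,2,1,1$, so $\max Y_{W'}\ge4$.

Since $\E_\beta^{1/\beta}$ tends to $\max Y$ as $\beta\to\infty$, we have $\E_\beta(W)<\E_\beta(W')$ for all large $\beta$. By Theorem \ref{quadratic}, $W'$ is the only minimizer of $\E_2$, which gives the second assertion. \hfill$\square$

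\subsection{Proof of Theorem \ref{negative}}

Put $c=-\beta/2>0$, and let $\alpha=(\alpha_1,\dots,\alpha_N)$ have the Dirichlet distribution with all parameters equal to $c$. We use the classical Feynman parametrization (see \citealp{Carlson}):
\[
\prod_jb_j^{-c}=\mathbb E\Bigl(\sum_j\alpha_jb_j\Bigr)^{-Nc}\qquad\text{for }b_1,\dots,b_N>0 .
\]
Apply it with $b_j=1-\ip x{w_j}$ and integrate over $\Sp^{d-1}$. With $G=(t_{ij})$, rotation invariance gives
\[
\E_\beta(W)=2^{-Nc}\,\mathbb E\,\psi(\alpha^\top G\alpha),\qquad\psi(r):=\int\bigl(1-\sqrt r\,x_1\bigr)^{-Nc}d\mu .
\]
By the binomial series, $\psi$ is a power series in $r$ with positive coefficients. It is thus strictly increasing and strictly convex on $[0,1)$, and $\psi(1)\in(0,\infty]$ is its limit at $1$.

Let $G^\pi$ be the Gram matrix after relabeling by a permutation $\pi$, and let $\bar G$ be the average of the $G^\pi$. Let $G_*$ be the Gram matrix of the regular simplex. Since $\sum_{i,j}t_{ij}\ge0$, the common off-diagonal entry of $\bar G$ is at least $-1/(N-1)$. Hence
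\begin{equation}\label{chain}
\frac1{N!}\sum_\pi\psi(\alpha^\top G^\pi\alpha)\ge\psi(\alpha^\top\bar G\alpha)\ge\psi(\alpha^\top G_*\alpha).
\end{equation}
The vector $\alpha$ is exchangeable, so taking expectations shows that the simplex is a minimizer.

Its energy is finite because $\beta>-(d-1)$. For any other minimizer, both inequalities in \eqref{chain} are therefore equalities almost surely. Strict convexity and monotonicity give $\alpha^\top G\alpha=\alpha^\top G_*\alpha$ almost surely, and hence $G=G_*$. \hfill$\square$

\appendix
\section{Proof of Lemma \ref{formulas}}

Regard $t_{ij}$ as the weight of the edge $\{i,j\}$ in the complete graph on $N$ vertices. Let $T$, $P$ and $H$ be the sums of products of weights over sets of one, two and three pairwise disjoint edges.

By Wick's formula, the integral over $\Sp^2$ of a product of $2k$ linear forms is the sum over their pairings, divided by $3\cdot5\cdots(2k+1)$. Odd products integrate to zero. For $N\le6$, this gives
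\begin{equation}\label{wick}
J=1+\frac T3+\frac P{15}+\frac H{105},
\end{equation}
where $H=0$ if $N\le5$. Put
\[
d_i:=\sum_{j\ne i}t_{ij}=\ip{w_i}s-1,\quad Q:=\sum_{i<j}t_{ij}^2,\quad C:=\sum_{i<j}t_{ij}^3,\quad\Delta:=\sum_{i<j<k}t_{ij}t_{jk}t_{ki}.
\]

\noindent\underline{\emph{Step 1: Pairs of edges.}}
Say that two edges meet if they share a vertex; in particular, an edge meets itself. The ordered pairs of edges that meet have total weight $\sum_id_i^2-Q$. Hence
\[
2P=T^2+Q-\sum_id_i^2 .
\]
Moreover,
\[
T=\frac{\sigma-N}2,\qquad Q=\frac{\|S\|^2-N}2,\qquad\sum_id_i^2=s^\top Ss-2\sigma+N .
\]
Substitution in \eqref{wick} gives \eqref{J4} and \eqref{J5}.

\medskip
\noindent\underline{\emph{Step 2: Triples of edges.}}
The ordered triples in which the first edge meets the other two have total weight $\sum_{i<j}t_{ij}(d_i+d_j-t_{ij})^2$. Three edges that meet pairwise either share a vertex or form a triangle, so such ordered triples have total weight $\sum_id_i^3-C+6\Delta$. Inclusion--exclusion over the three pairs gives
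\begin{equation}\label{H}
6H=T^3-3T\Bigl(\sum_id_i^2-Q\Bigr)+2\sum_id_i^3+3\sum_{i\ne j}t_{ij}d_id_j-6\sum_{i\ne j}t_{ij}^2d_i+4C-6\Delta .
\end{equation}

Now let $N=6$, and write $m:=\ip M{s\otimes s\otimes s}$ and $m':=\ip M{D\otimes s}$. We use the following facts:
\begin{itemize}
\item $\tr D=0$ and $\sum_id_iw_i=s+Ds$;
\item $\sum_{j\ne i}t_{ij}^2=1+w_i^\top Dw_i$;
\item $6\Delta=\tr(G-I)^3$, where the eigenvalues of $G=(t_{ij})$ are those of $S$ together with three zeros.
\end{itemize}
They give
\begin{align*}
T&=\frac\sigma2-3,& Q&=3+\frac\delta2,\\
\sum_id_i^2&=6+y,&\sum_id_i^3&=m-3\sigma-3y-6,\\
\sum_{i\ne j}t_{ij}d_id_j&=\sigma+y+|Ds|^2-6,&\sum_{i\ne j}t_{ij}^2d_i&=\sigma+m'-\delta-6,\\
C&=\frac{\|M\|^2}2-3,&6\Delta&=3\delta+\tr D^3 .
\end{align*}
By Step 1 and \eqref{H},
\begin{align*}
P={}&3-\frac32\sigma+\frac{\sigma^2}8+\frac\delta4-\frac y2,\\
6H={}&-6-\frac94\sigma^2+\frac{\sigma^3}8+\Bigl(6-\frac32\sigma\Bigr)y+\Bigl(\frac34\sigma-\frac32\Bigr)\delta\\
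&+3|Ds|^2-\tr D^3+2\|M\|^2+2m-6m' .
\end{align*}
Finally, \eqref{wick} gives $630J=630+210T+42P+6H=120+\mathcal R$, with $\mathcal R$ as in \eqref{J6}. \hfill$\square$

\end{document}
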